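# Non-crossing Euclidean TSP has no PTAS for four or more colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $k$-coloured non-crossing Euclidean TSP, each of $k$ planar point sets must be visited by its own tour, the tours must be disjoint, and the total length is minimised. The problem has a polynomial-time approximation scheme (PTAS) for $k\le2$, and the question has been open for every larger $k$. We prove that for every $k\ge4$ there is no PTAS, and not even a quasi-polynomial scheme, unless $\mathrm{NP}\subseteq\bigcap_{\delta>0}\mathrm{DTIME}(2^{n^\delta})$. The same holds for coloured non-crossing Steiner forest. When $k$ is part of the input, both problems are NP-hard to approximate within some constant factor.

## 1. Introduction

We are given $k$ disjoint finite sets of *terminals* in the plane, one for each colour. The problem **$k$-ETSP** asks for $k$ pairwise disjoint closed curves of minimum total length, each containing the terminals of its colour. The problem **$k$-CESF** asks for trees instead. In both cases OPT denotes the infimum of the total length.

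The best known approximation results are the following.

| Colours | Tours | Trees |
|---|---|---|
| 1 | PTAS (Arora [1], Mitchell [12]) | PTAS [1, 12] |
| 2 | PTAS (Dross et al. [6]) | PTAS (Bereg et al. [4]) |
| 3 | $5/3+\varepsilon$ (Baligács et al. [2]) | $5/3+\varepsilon$ [4] |
| $k$ | $k+\varepsilon$ (Bauer and Haunert [3]) | $k+\varepsilon$, or $k-1+\varepsilon$ for even $k$ [4] |

The papers [2, 4, 6] observe that spirals appear to obstruct Arora's patching step beyond two colours. They leave open whether approximation schemes exist anyway. To my knowledge, no result excluded a PTAS for either problem, even for unbounded $k$. We show that from four colours on, the problems themselves are hard to approximate.

**Theorem 1.** Fix $k\ge4$ and one of the problems $k$-ETSP and $k$-CESF. For every $\delta>0$ there are $\varepsilon>0$ and a deterministic algorithm as follows. Given a 3-SAT formula of size $m$, it outputs in time $2^{O(m^\delta)}$ an instance and a number $Z$ such that

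- if the formula is satisfiable, then $\mathrm{OPT}\le Z$;
- otherwise, $\mathrm{OPT}\ge(1+\varepsilon)Z$.

Suppose there were an approximation scheme with running time $2^{O_\varepsilon((\log M)^c)}$ on inputs of size $M$, for a fixed $c$. By Theorem 1 it would solve 3-SAT in time $2^{O(m^{c\delta})}$ for every $\delta>0$. So **there is no such scheme, and in particular no PTAS, unless $\mathrm{NP}\subseteq\bigcap_{\delta>0}\mathrm{DTIME}(2^{n^\delta})$.**

Randomised schemes are excluded by the randomised form of this assumption, which Khot [8] used for Minimum Bisection. The assumption is much weaker than the Exponential Time Hypothesis and is not affected by the recently reported $2^{o(n)}$ algorithms for 3-SAT (see [9]).

**Theorem 2.** There is $\varepsilon_0>0$ such that, when $k$ is part of the input, both problems are NP-hard to approximate within $1+\varepsilon_0$.

The case $k=3$ is not settled here. It is now the only value of $k$ for which the existence of a PTAS remains open.

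### Outline

We place terminals densely on long parallel rows whose colours spell a word $w$. The task then becomes topological: draw a simple closed curve on a tetrahedron that visits the faces in the order $w$, with few additional visits.

Such a curve can spiral $r$ times around one of the four vertices and come back. These four spirals behave like four new colours. Spirals with very different values of $r$ do not obstruct each other, because the longer one can go around the shorter one at negligible cost. Using $J$ scales, four colours therefore imitate $4J$ colours.

Repeating this $j$ times gives $4J^j$ colours with a word of length only $2^{O(J\log J)}$. The loss in the approximation gap depends only on $j$. With this many colours we can encode Hitting Set by planarity constraints.

The spiral obstruction comes from [4]. Distinguishing words by their rates of repetition goes back to Feldman [7].

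Throughout, curves are piecewise linear, and the plane is regarded as part of a sphere.

## 2. Tools

A *Label Cover* instance consists of a bipartite graph, alphabets $\Sigma,\Sigma'$ for its two sides, and a map $\pi_{uv}:\Sigma\to\Sigma'$ for each edge $uv$. Its *value* is the maximum, over all labellings of the nodes, of the fraction of edges $uv$ for which $\pi_{uv}$ maps the label of $u$ to the label of $v$.

**Theorem A** (Moshkovitz and Raz [13]; see [5, §2.1] for this form). For every $\eta>0$ there is a polynomial-time reduction from 3-SAT formulas of size $m$ to Label Cover on biregular graphs with $m^{1+o(1)}$ nodes. The degrees and alphabets are bounded in terms of $\eta$. Satisfiable formulas give value 1, and unsatisfiable formulas give value at most $\eta$.

**Theorem B** (Matoušek, Sedgwick, Tancer and Wagner [11, Theorem 1.1]). On a sphere with holes, take two systems of $p$ and $L$ curves. Suppose each system consists of pairwise disjoint simple curves, each of which is either closed and interior or an arc meeting the boundary exactly in its ends. Then some homeomorphism fixing the boundary pointwise moves the first system so that it crosses the second $O(pL)$ times. The implied constant is absolute.

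Let $\tau(H)$ be the minimum size of a *hitting set* of a hypergraph $H$, that is, a vertex set meeting every hyperedge. The next lemma uses the reduction of Lund and Yannakakis [10]. We need Theorem A because the exponent in the size bound must not depend on the gap.

**Lemma 3.** For every $\Lambda\ge1$ there are an integer $\Delta\ge10$ and a polynomial-time reduction as follows. It maps a formula of size $m$ to a hypergraph $H$ with $n=O_\Lambda(m^2)$ vertices and a number $q$ with $n/\Delta\le q\le n$. Hyperedges have between 5 and $\Delta$ vertices, and degrees lie between 1 and $\Delta$. If the formula is satisfiable, then $\tau(H)\le q$. Otherwise $\tau(H)>\Lambda q$.

*Proof.* Apply Theorem A with $\eta<1/(32\Lambda^2)$. Replace each node by as many clones as its degree, and each edge by the complete bipartite graph between the clones. The graph becomes regular. The value is unchanged, as one sees by choosing a random clone of each node. Let $q$ be the new number of nodes.

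The vertices of $H$ are the pairs (node, label). For each edge $uv$ and each $Y\subseteq\Sigma'$, take the hyperedge
$$\{(u,\sigma):\pi_{uv}(\sigma)\in Y\}\ \cup\ \{(v,\sigma'):\sigma'\notin Y\}.$$
A labelling of value 1 is a hitting set of size $q$.

Conversely, a hitting set of size at most $\Lambda q$ gives each node a list of labels. Taking $Y$ to be the list of $v$ shows that the lists on every edge $uv$ contain a satisfying pair. At most $q/4$ lists are longer than $4\Lambda$, and their nodes meet at most half the edges. Random labels from the lists therefore satisfy an expected fraction of at least $1/(32\Lambda^2)>\eta$.

Finally, add five private vertices to each hyperedge. This does not change $\tau(H)$, and all the stated bounds hold for a large enough $\Delta$. ∎

## 3. From words to point sets

Let $w=w_1\cdots w_N$ be a word over the four colours. We use one notion for upper bounds and another for lower bounds.

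The *map* is the surface of a tetrahedron. Its four open faces, called *countries*, carry the four colours. Its edges are called *borders*. A *visit* of a curve is a maximal subarc inside one country. A curve **reads $w$ with waste $\xi$** if we can mark $N$ points along it, in order, in the countries $w_1,\dots,w_N$, so that at most $\xi$ visits have no mark. Several marks may share a visit. A closed curve may be read from any starting point and in either direction.

A **realisation of $w$ with excess $\xi$** consists of a line $\gamma$ and disjoint Jordan curves, one per colour, that cross $\gamma$ transversally $2N+\xi$ times in total. The line must be divided into $N$ consecutive intervals, called *cells*, such that cell $i$ contains at least two crossings of colour $w_i$.

Put $\kappa=1$ for trees and $\kappa=2$ for tours.

**Lemma 4.** For large $N$, one can compute from $w$, in time polynomial in $N$, an instance and a number $X$ such that for all $0\le\xi\le N$:

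(a) if a simple closed curve reads $w$ with waste $\xi$, then $\mathrm{OPT}\le\kappa(N+\xi+1)X$;

(b) if $\mathrm{OPT}<\kappa(N+\xi)X$, then $w$ has a realisation with excess at most $2\xi+2$.

*Proof.* Let $h=100N^2$, $X=N^{10}$ and $y_i=10Nhi$. A *row* at height $y$ consists of the terminals $(0,y),(1,y),\dots,(X,y)$. For trees, place a row of colour $w_i$ at height $y_i$. For tours, place two such rows at heights $y_i\pm h$.

(a) Take the $N$ marked points and one point in each unmarked visit. Represent them, in order, by horizontal *strands* from $x=0$ to $x=X$. Place the $i$-th marked strand at height $y_i$, and keep all strands at least $3h$ apart within total height $O(N^2h)$.

The curve divides the map into two closed discs. Call two chosen points *left-equivalent* if they can be joined within one country and within the first disc. The classes are monochromatic and form a non-crossing partition. Join the left ends of the strands of each class by a comb with a vertical spine and horizontal teeth. If the class spans $p$ consecutive strands, put its spine at $x=-3hp$. These combs are disjoint. Do the same on the right, using the second disc.

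Each country is connected and each visit contains a chosen point. Hence all strands of one colour are now connected. Delete teeth until no cycle remains. We obtain disjoint trees of total length at most $(N+\xi)X+O(N^5)$.

For tours, take the boundaries of the $\ell_\infty$-neighbourhoods of radius $h$ of these trees. They are disjoint Jordan curves through the required terminals, of total length at most $2(N+\xi)X+O(N^5)$.

(b) Take a solution of length less than $\kappa(N+\xi)X\le4NX$. Different colours have positive distance, so we may assume the solution is polygonal. Around each row take the open horizontal strip of half-width $h$. These strips are disjoint.

Intersect a strip with the tour or tree of its row's colour. Suppose that $p$ components contain terminals. Their projections to the $x$-axis cover $[0,X]$ except for a set of measure at most $p-1$. If $p>1$, each of them reaches the boundary of the strip, so it has length at least $h$.

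Thus, outside a set of $x\in[0,X]$ of measure at most $4NX/h=X/(25N)$, the vertical line at $x$ meets the correct colour in every strip. The integral of the number of crossings over $x$ is at most the length of the solution. So some such line, in general position, has at most
$$\frac{\kappa(N+\xi)}{1-1/(25N)}\le\kappa(N+\xi)+1$$
crossings.

Replace each tree by the boundary of a thin neighbourhood, which doubles its crossings. For tours, perturb each tour and smooth its self-crossings so that it stays connected. This makes it simple without changing its crossing pattern on the line. In both cases we obtain the required realisation. ∎

## 4. The word

Fix $j\ge1$ and a hypergraph $H$ as in Lemma 3. Assume that $n$ is large in terms of $j$ and $\Delta$, since bounded instances can be solved directly. Put
$$B=n^5,\qquad J=\max(\lceil n^{1/j}\rceil,\Delta^2),\qquad S=3^{j+2}J,$$
$$I_0=\{0\},\qquad I_i=\{3^iJ+1,\dots,3^iJ+J\}\quad(1\le i\le j+1).$$
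Then
$$\min I_{i+1}>2\max I_i. \tag{1}$$

For a word $P$ with reversal $\overline P$, define
$$\langle P\rangle_r=P^r\,\overline P^{\,r}.$$
We call this palindrome a *spiral* with *period* $P$.

**Groups.** A group $g$ has a level $i\le j$, an exponent $s(g)\in I_i$ and four *letters*, locally named $a,b,c,d$. Each letter is a palindrome over the colours, of length $\ell_g=6^iB^{s(g)}$. Within any group write
$$T_a=bcd,\qquad T_b=acd,\qquad T_c=abd,\qquad T_d=abc.$$

The *root* group has level 0, and its letters are the four colours. A group $g$ of level $i<j$ has one child for each exponent $s\in I_{i+1}$. The four letters of this child are
$$\langle T_a\rangle_r,\ \langle T_b\rangle_r,\ \langle T_c\rangle_r,\ \langle T_d\rangle_r,\qquad r=B^{s-s(g)}.$$
There are $J^j\ge n$ groups of level $j$. Give each vertex $v$ its own such group $g_v$. Keep only these groups and their ancestors.

**Hyperedges.** Give each hyperedge $e$ an exponent $s(e)\in I_{j+1}$ so that intersecting hyperedges get different exponents. This can be done greedily, as $J\ge\Delta^2$. Let $K_e$ be a subdivision of $K_5$ with vertex set $e$. For $v\in e$ define, in the letters of $g_v$,
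$$F_{v,e}=\langle abc\rangle_r,\qquad G_{v,e}=\langle ad\rangle_r,\qquad r=B^{s(e)-s(g_v)}.$$
We call $F_{v,e}$ a letter of level $j+1$. Its length is $\ell_e=6^{j+1}B^{s(e)}$. In general, $\ell_\alpha$ denotes the length of a letter $\alpha$.

**Blocks.** The word $w$ is the concatenation, in any order, of the following blocks.

- Each vertex $v$ has the *vertex block* $\langle T_a\rangle_r\langle T_b\rangle_r\langle T_c\rangle_r\langle T_d\rangle_r$, in the letters of $g_v$, with $r=B^{S-s(g_v)}$. Its length is $W:=4\cdot6^{j+1}B^S$.
- Each edge $uv$ of each $K_e$ has the *edge block*
$$\langle G_{u,e}F_{u,e}G_{u,e}\,G_{v,e}F_{v,e}G_{v,e}\rangle_r,\qquad r=\Delta B^{S-s(e)}.$$
Its period has length $\frac{14}3\ell_e$, and the block has length $\frac73\Delta W$.

The graph $K_e$ has $|e|+5\le2|e|$ edges. Hence the length $N$ of $w$ satisfies
$$20nW\le N\le5\Delta^2nW. \tag{2}$$

An *occurrence* of a letter always means an occurrence in the parsing given by these definitions. The occurrences of letters of a group $g$ are arranged in *$g$-spirals*. These have the form $\langle T_x\rangle_r$ or, at level $j$ only, $\langle ad\rangle_r$. In all of them $r$ is a positive power of $B$.

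A *guard* of a $g$-spiral $\langle T_x\rangle_r$ is an adjacent $g$-spiral in the same block, with the same $r$, whose period contains $x$. We will use the following property.

**(G)** Every $g$-spiral $\langle T_x\rangle_r$ has a guard. For a letter $\alpha$ of positive level and a block $\beta$, all but at most $|\beta|/(B\ell_\alpha)$ occurrences of $\alpha$ in $\beta$ have two guards.

Indeed, every $F_{v,e}$ has two guards, and neighbouring spirals in a vertex block guard each other. Adjacent distinct letters of a child group also guard each other. A spiral over those letters has at least $4B$ occurrences. Only the two outer and the two central ones can lack a second guard.

## 5. A hitting set gives a curve with little waste

**Proposition 5.** If $\tau(H)\le q$, then some simple closed curve reads $w$ with waste $12qW$.

A *site* with period $P$ and waste $\xi$ is a closed disc on the map whose boundary reads $P$ with waste $\xi$.

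**Lemma 6.** Take pairwise disjoint sites that cover the vertices of the map and whose boundaries have $L$ border crossings in total. Give each site $D$ a positive integer $r(D)$. Take an embedded planar bipartite graph with $p$ edges, joining new vertices, called *hubs*, to sites.

Then we can shrink the old sites and add one new site per hub, so that all sites are pairwise disjoint. The old sites keep their periods, waste and covered vertices. If a hub has neighbours $D_1,\dots,D_l$ in cyclic order, with periods $P_i$ and waste $\xi_i$, then its site has period
$$\langle P_1\rangle_{r(D_1)}\cdots\langle P_l\rangle_{r(D_l)}$$
and waste $\sum_i2r(D_i)\xi_i+O(pL)$.

*Proof.* Represent the hubs by tiny discs inside countries and outside the sites. Draw the graph, with its given embedding, in the complement of all the discs. Let the edges at each site end close to the starting point of its reading. Such a drawing exists, because any family of disjoint discs on a sphere can be moved onto any other family of the same size by an orientation-preserving homeomorphism.

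Outside the discs, the borders form at most $L$ disjoint arcs. By Theorem B we may assume that the drawing crosses them $O(pL)$ times.

Continue each edge ending at $D$ into a thin collar inside $\partial D$, winding $r(D)$ times in the reading direction. Different edges wind in parallel. Replace $D$ by the smaller disc inside the collar.

The hubs and their extended edges now form disjoint stars. Take thin neighbourhoods of these stars as the new sites. The boundary of such a neighbourhood goes out and back along each leg, in cyclic order. On the winding part of leg $i$ it reads $\langle P_i\rangle_{r(D_i)}$, with at most $2r(D_i)\xi_i+4$ unmarked visits. The remaining parts have $O(pL)$ visits. ∎

*Proof of Proposition 5.* Constants in this proof may depend on $j$ and $\Delta$. Let $U$ be a hitting set of size at most $q$.

Start with four small discs around the vertices of the map. They are sites with the periods $T_a,T_b,T_c,T_d$ of the root and with waste 0. For each $v\in U$ add a *spare site*, a thin disc along a path through the countries $a,b,c,d$. It has period $abcd$ and waste 2. Choose all these discs disjoint.

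We apply Lemma 6 once for each exponent $s$ in use, in increasing order, with the numbers of windings prescribed in Section 4.

*Exponents of groups.* Let $g$ be a non-root group with exponent $s$. We build the following sites from the four sites $T_x$ of its parent. Their periods are written in the letters of $g$.

- If $g$ has level less than $j$, build sites $T_a,T_b,T_c,T_d$. Each hub is joined to three parent sites, and the graph is the cube.
- If $g=g_v$ with $v\notin U$, build these four sites and also eight sites with period $ad$. The eight extra paths fit into a face of the cube containing the parent's sites $T_a$ and $T_d$.
- If $g=g_v$ with $v\in U$, build instead **two** sites with period $abc$ and eight with period $ad$. The graph consists of $K_{2,3}$ and $K_{2,8}$ sharing one vertex.

All these graphs are planar. Their hubs have degree at most three, so the cyclic orders are correct up to reversal. Groups with the same exponent have different parents, so their graphs are disjoint.

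*Exponents of hyperedges.* Let $s(e)=s$. Put a hub on each edge of $K_e$, and represent each vertex $v$ by an $abc$-site of $g_v$. Choose a vertex of $e\cap U$ and move one of its edges to its second $abc$-site. The graph is now planar, since $K_5$ minus an edge is planar.

To the hub of $uv$ attach two $ad$-sites of $g_u$ and two of $g_v$ as leaves, in the cyclic order required by the edge block. Eight such sites per vertex suffice, as $K_e$ has maximum degree four. Hyperedges with the same exponent are disjoint, so the whole graph for this round is planar. These rounds produce a site for the period of every edge block.

*Waste so far.* There are $O(n)$ sites, and each round has $p=O(n)$. We claim inductively that every non-spare site with period $P$ has waste $O(n^2/B)\,|P|$.

Before round $s$, all periods have length $O(B^{s-1})$, so $L=O(nB^{s-1})$. New periods have length at least $B^s$. By Lemma 6, the ratio of waste to period length for a new site exceeds the largest such ratio among its neighbours by $O(n^2/B)$. The construction has depth $j+1$, which proves the claim.

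*The last round.* Use a single hub, with legs in the order of the blocks of $w$. An edge block uses its site. The vertex block of $v\notin U$ uses the four sites $T_x$ of $g_v$.

The vertex block of $v\in U$ uses its spare site with $W$ windings. This block is a subsequence of $\langle abcd\rangle_W$. After the surplus marks are erased, this leg contributes waste at most $4W+7W$.

The boundary of the final site therefore reads $w$ with waste
$$11qW+O(n^2/B)\,N+O(n^2B^{S-1})\le12qW,$$
by (2) and $B=n^5$. ∎

## 6. A realisation gives a hitting set

**Proposition 7.** There is $C_j\ge1$, depending only on $j$, such that if $w$ has a realisation with excess $\xi$, then $\tau(H)\le C_j\xi/W+1$.

It is essential that $C_j$ does not depend on $\Delta$.

Fix the realisation, and call its $2N+\xi$ crossings *original*. Orient $\gamma$ in the order of $w$. Identify each occurrence, spiral and block with the interval formed by its cells. For a block $\beta$, let $\xi(\beta)\ge0$ be its number of original crossings minus $2|\beta|$. These numbers sum to $\xi$.

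### 6.1 Curves for letters

We assign Jordan curves $C_\alpha$ to letters, level by level and at random, maintaining two conditions.

- **(I1)** Curves of the same level are pairwise disjoint.
- **(I2)** Each curve meets $\gamma$ transversally, and only in original crossings.

The root letters get the curves of the realisation.

Suppose the letters of a group $g$ have curves. For distinct letters $x,y$ of $g$, an *$xy$-link* is a segment of $\gamma$ joining $C_x$ to $C_y$ whose interior misses all four curves of $g$. Call $g$ *linked* if all six pairs have a link.

If $g$ is linked, the next-level letters built from it get curves by Lemma 8 below. Otherwise they get none. If the new curves violate (I1), we discard them and *abort*.

An occurrence of $\alpha$ is *correct* if it contains exactly two points of $C_\alpha$. The *faults* of $\alpha$ are

- the incorrect occurrences of $\alpha$, and
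- the points of $C_\alpha\cap\gamma$ outside the correct occurrences of $\alpha$.

The faults of a group are those of its four letters. Write $f_\alpha(\beta)$ and $f_g(\beta)$ for the numbers of faults in $\beta$. They are zero when no curves have been assigned. For the root, $f_g(\beta)\le4\xi(\beta)$.

An occurrence of a letter of $g$ is *clean* if it is correct and misses the other three curves of $g$. Two facts follow directly from the definitions.

- **(F1)** If $p$ occurrences of letters of $g$ contain $f$ faults of $g$, then at most $f$ of them are unclean. They contain at most $2p+f$ crossings with the curves of $g$.
- **(F2)** Adjacent clean occurrences of distinct letters $x,y$ give an $xy$-link, between their two middle crossings.

### 6.2 The main lemma

**Lemma 8.** Suppose (I1) and (I2) hold at some level. For each linked group $g$ of that level and each next-level letter $\alpha=\langle T_x\rangle_r$ built from it, there is a random Jordan curve $C_\alpha$ satisfying (I2) such that, for every block $\beta$,
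$$\mathbb E f_\alpha(\beta)=O\!\left(\frac{f_g(\beta)}r+\frac{\xi(\beta)}{\ell_\alpha}+\frac{|\beta|}{B\ell_\alpha}\right). \tag{3}$$
The implied constant is absolute. Independently chosen curves for two distinct letters intersect with probability $O(6^j/B)$.

*Proof.* Rename the letters of $g$ so that $\alpha=\langle abc\rangle_r$. Every $g$-spiral then has either period $abc$ or a period containing $d$. Put $t=\lfloor r/20\rfloor$. Unless stated otherwise, faults are faults of $g$.

**Step 1: an ordered arc of $C_a$.** Since $g$ is linked, each of its curves has the other three on one side. The curves therefore bound disjoint closed discs $D_a,D_b,D_c,D_d$ on the sphere. The links are pairwise disjoint and run outside these discs. Call a crossing of $\gamma$ with $C_a$ an *entry* or an *exit* according to whether $\gamma$ enters or leaves $D_a$. An *$x$-end* is the endpoint on $C_a$ of an $ax$-link.

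Fix a $d$-end $o$ and cut $C_a$ there. We claim that no $b$-end lies between two $c$-ends. Otherwise the two $ac$-links, closed up inside $D_a$ and $D_c$, would form a Jordan curve separating that $b$-end from $o$. But these two points are joined, avoiding the curve, through an $ab$-link, $D_b$, a $bd$-link, $D_d$ and an $ad$-link.

Symmetrically, no $c$-end lies between two $b$-ends. So we can order $C_a\setminus\{o\}$ with all $c$-ends before all $b$-ends. Let $R$ be the arc from the first $c$-end to the last. It contains no $b$-end.

In a spiral with period $abc$, call a crossing with $R$ *reversed* if it is an exit in the first half or an entry in the second half. Suppose an occurrence of $a$ and its neighbouring $b$ are both clean. In the first half, the only exit of this $a$ is a $b$-end. In the second half, its only entry is a $b$-end. So it has no reversed crossing. By (F1),
$$\text{such a spiral with $f$ faults has at most $3f$ reversed crossings.} \tag{4}$$

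**Step 2: barriers.** Take five consecutive clean occurrences $c\,a\,b\,c\,a$. Their *turn* is the segment of $\gamma$ from the entry in the first $a$ to the entry in the second $a$. Both ends of the turn are $c$-ends. Its *gate* is the closed subarc of $R$ between them. The turn misses $D_d$, and its interior meets $C_a$ only once, in a $b$-end.

The turn and its gate form a Jordan curve. Replace the turn by a very close parallel segment and adjust the gate accordingly. We call the result a *barrier*. Since both ends of the turn are entries, they move in the same direction along $C_a$. The barrier therefore meets $\gamma$ transversally, precisely in the crossings on the gate other than one of its endpoints. In particular it satisfies (I2).

Away from its gate, the barrier meets $C_a$ in a single transversal crossing, near the $b$-end. So the two remaining arcs of $C_a$ lie on opposite sides of it. Call the side containing $o$ the *outside*. It also contains $D_d$, by the $ad$-link. We obtain two properties.

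- **(B1)** Crossings on $R$ before the gate lie outside the barrier, and those after the gate lie inside. Barriers with disjoint gates are disjoint, and the inside of the later one is contained in the inside of the earlier one.
- **(B2)** On any segment of $\gamma$, the numbers of entries and exits lying on a given barrier differ by at most one.

For the disjointness in (B1), note that distinct turns can share only endpoints, and that a turn meets $R$ only in its endpoints. For (B2), all entries cross the barrier in one direction and all exits in the other. Successive crossings of a Jordan curve alternate in direction.

**Step 3: choosing the curve.** Call an occurrence of $\alpha$ *good* if it has at most $r/100$ faults and at most $3\ell_\alpha$ original crossings. The number of occurrences in $\beta$ that are not good is at most
$$100f_g(\beta)/r+\xi(\beta)/\ell_\alpha. \tag{5}$$
If $w$ has no good occurrence, let $C_\alpha$ be a tiny closed curve away from $\gamma$ and all other curves. Then (5) gives (3). So assume that a good occurrence exists.

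The first half of a good occurrence has at least $r-2-2r/100\ge r/2$ turns. Repeatedly select a shortest remaining gate and discard the gates meeting it. Suppose $p$ gates are selected. Every turn has an endpoint in a selected gate, because its gate meets a selected gate that is no longer than its own.

By (B2), a selected gate containing $z$ exits of this first half contains at most $z+2$ of its entries. Each entry is an endpoint of at most two turns. Using (4), we get
$$r/2\le2\,(2p+3r/100).$$
Hence $p\ge0.11r\ge2t+1$.

For each good occurrence, fix $2t+1$ turns with disjoint gates, ordered along $R$. Among all good occurrences in $w$, choose one whose last gate begins earliest. Call it the *source* of $\alpha$, and let $Q_1,\dots,Q_{2t+1}$ be its barriers. The *candidates* are $Q_{t+1},\dots,Q_{2t}$. **Choose $C_\alpha$ uniformly among the candidates.**

Each good occurrence contains the first point of its own last gate. By the choice of the source and (B1),
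$$\text{every good occurrence has a point inside all candidates.} \tag{6}$$

Call a point *deep* if it is inside $Q_t$. All points on or inside a candidate are deep. Since $C_d$ is outside $Q_1,\dots,Q_t$,
$$\text{a segment of $\gamma$ from a deep point to $C_d$ crosses $C_a$ at least $t$ times.} \tag{7}$$

**Step 4: counting the faults of $\alpha$.** Fix a block $\beta$. Each crossing with $C_\alpha$ is a deep crossing with $C_a$. Any given crossing lies on $C_\alpha$ with probability at most $1/t$. We divide $\beta$ into five parts.

*(i) Outside the $g$-spirals.* Here every crossing with $C_a$ is a fault of $g$.

*(ii) Spirals whose period contains $d$.* Every occurrence in such a spiral is within two positions of a $d$. If all occurrences within two positions of it are clean, then it has no deep point, by (7). So a spiral with $f$ faults has at most $5f$ occurrences containing deep points. By (F1), it has at most $11f$ deep crossings.

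*(iii) Spirals $\langle abc\rangle_{r'}$ with $r'<r$.* Here $r'\le r/B$. Take the spiral together with one guard. This union has at most $12r'$ occurrences, of which $2r'$ are $d$'s. Suppose it has $f$ faults.

If $f<r'$, it contains a clean $d$ and fewer than $25r'<t$ crossings with $C_a$. By (7) it then has no deep point. If $f\ge r'$, it has at most $25f$ crossings with $C_a$ altogether.

Each spiral guards at most two others. Parts (i)–(iii) thus contain $O(f_g(\beta))$ deep crossings. They contribute $O(f_g(\beta)/r)$ to $\mathbb Ef_\alpha(\beta)$.

For the last two parts, consider a spiral with period $abc$ and $f$ faults. Let $z$ be its number of crossings with $C_\alpha$. Applying (B2) to each half shows that $z-2$ is at most twice the number of its reversed crossings on $C_\alpha$. By (4),
$$\mathbb E\max(z-2,0)\le6f/t. \tag{8}$$

*(iv) Spirals $\langle abc\rangle_{r'}$ with $r'>r$.* Here $r'\ge Br$, so there are at most $|\beta|/(B\ell_\alpha)$ such spirals. By (8), their contribution is within the bound (3).

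*(v) Spirals $\langle abc\rangle_r$.* These are exactly the occurrences of $\alpha$. One with $z>2$ has $z+1\le4(z-2)$ faults of $\alpha$, which (8) covers. One with $z=2$ has none. One with $z<2$ has at most two, and it remains to count these occurrences.

By (6), an occurrence with $z<2$ is either not good or has a deep endpoint. The occurrences that are not good are counted in (5). Those without two guards are counted in (G).

Now suppose there is a guard at a deep endpoint. We show that this guard has $\Omega(r)$ faults. If its nearer half has no clean $d$, it has at least $r$ faults. Otherwise follow the guard from the deep endpoint through the first clean $d$. Suppose this stretch has $p$ occurrences and $f$ faults. All earlier $d$'s are unclean, so $p\le3f+3$. By (7) and (F1),
$$t\le2p+f\le7f+6,$$
so again $f=\Omega(r)$. Hence there are only $O(f_g(\beta)/r)$ such endpoints. This proves (3).

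**Step 5: disjointness.** Let $\alpha\ne\alpha'$ be built from groups $g,g'$, possibly equal, and let them have $t$ and $t'$ candidates. Take the shifts in Step 2 so small that two candidates meet only if the unshifted curves meet.

Turns are segments of one line. By (I1), gates are arcs of curves that are equal or disjoint. If two turns or two gates meet, then one contains an endpoint of the other. So whenever two candidates meet, a point of the turn of one lies in the gate of the other.

By (I2), this point is an original crossing in one of the two sources. It lies in at most one candidate turn of the first letter and at most one candidate gate of the second. The sources are good, so at most $3\ell_\alpha+3\ell_{\alpha'}$ of the $tt'$ pairs of candidates meet.

We have $t=\Theta(\ell_\alpha/\ell_g)$ and $t'=\Theta(\ell_{\alpha'}/\ell_{g'})$. The probability of meeting is therefore
$$O\!\left(\frac{\ell_g\ell_{g'}}{\min(\ell_\alpha,\ell_{\alpha'})}\right)=O(6^j/B),$$
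by (1). ∎

### 6.3 Proof of Proposition 7

Multiply (3) by $\ell_\alpha=6r\ell_g$ and use induction on the level. This gives a constant $c_j$, depending only on $j$, such that for all letters $\alpha$ and blocks $\beta$,
$$\mathbb E[\ell_\alpha f_\alpha(\beta)]\le c_j\bigl(\xi(\beta)+|\beta|/B\bigr). \tag{9}$$

We now define a random hitting set. If the process aborts, take all vertices. There are $O_{j,\Delta}(n)$ letters, so by Lemma 8 this contributes $O_{j,\Delta}(n^3/B)=o(1)$ to the expected size. Otherwise, choose vertices in two stages.

**First, take every $v$ for which $g_v$ or one of its ancestors has curves but is not linked.**

Let $g$ be such a group, with no $xy$-link, and let $\beta$ be the vertex block of $v$. This block consists entirely of $g$-spirals. By induction from $g_v$ towards the root, each of the four periods $T_a,\dots,T_d$ accounts for a quarter of its length. So half of $\beta$ consists of spirals whose periods contain both $x$ and $y$.

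Such a spiral, with $6r$ occurrences, contains at least $2(r-1)\ge r$ disjoint adjacent pairs of $x$ and $y$. By (F2), each pair contains a fault. Hence $\ell_gf_g(\beta)\ge W/12$.

Apply (9) and Markov's inequality to the $j+1$ possible groups $g$. The probability that $v$ is taken is at most
$$48(j+1)\,c_j\,\frac{\xi(\beta)+|\beta|/B}{W}.$$

**Second, take one vertex from each hyperedge $e$ missed by the first stage.**

For such an $e$, all the letters $F_{v,e}$ with $v\in e$ have curves, and these curves are pairwise disjoint. Suppose that for every edge $uv$ of $K_e$, its edge block contains a copy of the period, forward or reversed, with no fault of any of these letters.

That copy meets the curves of $F_{u,e}$ and $F_{v,e}$ and no other of these curves. So it contains a segment joining those two curves whose interior meets none of them. The segments for different edges are disjoint. Together with the curves they form a plane graph with $K_e$ as a minor, which is impossible.

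So in some edge block $\beta$ of $e$, every copy of the period has such a fault. For this block,
$$\sum_{v\in e}\ell_e\,f_{F_{v,e}}(\beta)\ \ge\ \tfrac3{14}|\beta|\ =\ \tfrac12\Delta W.$$
The sum has at most $\Delta$ terms. By (9), for a given edge block this event has probability at most $2c_j(\xi(\beta)+|\beta|/B)/W$.

Put $C_j=48(j+1)c_j$, taking $c_j\ge1$. Summing over all blocks, the expected size of the hitting set is at most
$$C_j\,\frac{\xi+N/B}{W}+o(1)\ \le\ C_j\frac{\xi}{W}+1,$$
by (2). ∎

## 7. Proofs of the theorems

*Proof of Theorem 1.* First let $k=4$. Choose $j>2/\delta$, and then put $\Lambda=42C_j$. Apply Lemma 3, build the word $w$, and apply Lemma 4. Set
$$Z=\kappa(N+13qW)X.$$
By (2), $20qW\le N$, so Lemma 4 applies to all values of $\xi$ used below.

If the formula is satisfiable, Proposition 5 and Lemma 4(a) give $\mathrm{OPT}\le Z$.

Conversely, suppose $\mathrm{OPT}<\kappa(N+20qW)X$. Lemma 4(b) gives a realisation with excess at most $40qW+2\le41qW$. Proposition 7 gives
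$$\tau(H)\le41C_jq+1\le\Lambda q,$$
so the formula is satisfiable. For unsatisfiable formulas we therefore have
$$\frac{\mathrm{OPT}}Z\ \ge\ 1+\frac{7qW}{2N}\ \ge\ 1+\frac1{2\Delta^3},$$
using (2) and $q\ge n/\Delta$. The number $\varepsilon=1/(2\Delta^3)$ depends only on $\delta$.

The running time is polynomial in $m$ and $N$, where
$$N=O(nB^S)=2^{O(n^{1/j}\log n)}=2^{O(m^{2/j}\log m)}=2^{O(m^\delta)}.$$

For $k>4$, add one distant terminal of each further colour. This changes neither bound. ∎

*Proof of Theorem 2.* Use the same construction with $j=1$ and $J=\Delta^2$. Give each vertex $v$ its own root group, with four private colours and a single child $g_v$. The condition $J^j\ge n$ served only to supply enough groups, so it is no longer needed. Now $S$ is constant, $N$ is polynomial in $n$, and $k=4n$.

For the map, take $n$ tetrahedra and remove a small disc from the interior of one country of each. Glue them to a sphere with $n$ holes, which becomes one further country, without terminals.

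Lemma 4 still holds, since its proof uses only that the countries are disjoint and connected. In Proposition 5, place each initial site in its own tetrahedron. The $n$ additional closed borders add $n$ to the number of curves in Theorem B, which changes no estimate. Proposition 7 holds with the same proof, because $f_g(\beta)\le4\xi(\beta)$ for every root $g$.

The calculation above now gives a polynomial-time reduction with a constant gap. ∎
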